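\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of Heckel's theorem on the chromatic number\\ of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every constant $p\in(0,1)$, Heckel determined the colouring rate $n/\chi(G)$ of the random graph $G\sim\Gnp$ up to an additive error $o(1)$. Her proof rests on a long second moment calculation. We give a short, self-contained proof, which also bounds the error by $O(\log\log n/\log n)$. By planting a colouring, we discard the part of the second moment that has to be computed precisely, and we bound the rest one colour class at a time. The only probabilistic tools are the union bound and the Cauchy--Schwarz inequality.
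\end{abstract}

\section{Introduction and results}

Let $G\sim\Gnp$ be the random graph on $[n]=\{1,\dots,n\}$ in which each pair of vertices forms an edge with probability $p$, independently of all other pairs. Its \emph{chromatic number} $\chi(G)$ is the least number of independent sets, or \emph{colour classes}, into which $[n]$ can be partitioned. Throughout, $p\in(0,1)$ is constant, $q=1-p$ and $b=1/q$. We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'.

Grimmett and McDiarmid \cite{GM} found the order of magnitude of $\chi(G)$. Bollob\'as \cite{Bol} proved that whp $\chi(G)\sim n/(2\log_b n)$; see also Matula and Ku\v{c}era \cite{MK}. Later refinements are best expressed through the \emph{colouring rate} $n/\chi(G)$ and the quantity
\[
 \gamma=2\log_b n-2\log_b\log_b n-2\log_b 2 .
\]
McDiarmid \cite{McD} showed that whp the colouring rate is $\gamma+O(1)$. Panagiotou and Steger \cite{PS} bounded it above by $\gamma+o(1)$, and Fountoulakis, Kang and McDiarmid \cite{FKM} bounded it below by $\gamma-1+o(1)$. Kang and McDiarmid \cite{KM} asked for its value up to $o(1)$, and Heckel \cite{Hec} supplied the answer. The purpose of this paper is to give a short proof of her theorem, in the following form.

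\begin{theorem}\label{thm:main}
Fix $p\in(0,1)$, put $\Delta=\gamma-\lfloor\gamma\rfloor$, and let $x_0\in[0,\Delta]$ be the least $x\ge0$ for which
\begin{equation}\label{eq:x0}
 (1-\Delta+x)\log_b(1-\Delta+x)+\frac{(\Delta-x)(1-\Delta)}{2}\le 0 .
\end{equation}
Then whp $G\sim\Gnp$ satisfies
\[
 \chi(G)=\frac{n}{\gamma-x_0+O\left(\frac{\log\log n}{\log n}\right)},
\]
where the implied constant depends only on $p$.
\end{theorem}

The number $x_0$ exists because $x=\Delta$ satisfies (\ref{eq:x0}). The theorem in \cite{Hec} has the error term $o(1)$; the explicit rate takes no extra work here. We also recover the following consequence from \cite{Hec}.

\begin{corollary}\label{cor:main}
If $p\le 1-1/e^2$, then whp $n/\chi(G)=\gamma+o(1)$. If $p>1-1/e^2$, then whp $\gamma-1+\frac{2}{\log b}-o(1)\le n/\chi(G)\le\gamma+o(1)$.
\end{corollary}

The difficulty lies in the upper bound on $\chi(G)$. Heckel shows that the number $Z$ of suitable colourings satisfies $\E[Z^2]/\E[Z]^2\le\exp(n/\log^7 n)$, and then applies a martingale inequality. She bounds the second moment in three ranges of overlap, each by its own method, and one of these needs McKay's enumeration of $0$--$1$ matrices. Heckel and Panagiotou \cite{HP} and Petkov \cite{Pet} have since obtained finer results for $p=1/2$, again through delicate second moment calculations followed by concentration arguments.

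We never estimate the full second moment. Instead we use the planting argument by which Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} proved the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and Frankston, Kahn, Narayanan and Park \cite{FKNP}. It goes back to the planting trick of Achlioptas and Coja-Oghlan \cite{AC}, and our Lemma~\ref{lem:plant} is a version of it. The spread lemma itself loses at least a constant factor in the probability $q$, which is far too much for Theorem~\ref{thm:main}. What is new here is to keep $q$ fixed and to measure the overlap of two colourings by the \emph{number of colour classes} it affects. The resulting sum can be bounded by a product with one factor for each such class.

Several other ideas are inherited. The use of classes of two consecutive sizes, the separation of large from small intersections, and the explanation of $x_0$ by partial colourings come from \cite{Hec}. Our lower bound merges the first moment arguments of \cite{PS} and \cite{Hec}. A hypothesis on the expected number of all partial colourings, like the one in Proposition~\ref{prop:main}, appears in \cite{HP}. No result from any of these papers is assumed below.

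\section{Outline}

Both bounds are governed by the function
\begin{equation}\label{eq:h}
 h(y)=-\frac{2(1-y)\log_b(1-y)}{y}
 =\frac{2}{\log b}\bigg(1-\sum_{i\ge1}\frac{y^i}{i(i+1)}\bigg),\qquad 0\le y\le 1,
\end{equation}
where the series defines the values at $0$ and $1$.

\subsubsection*{Partial colourings and the lower bound}

Consider families of $j$ disjoint independent sets which have average size $t$ and cover a proportion $\rho$ of the vertices. When $j$ is large, their expected number is roughly $n^{j(\gamma+h(\rho)-t)}$. So every large subfamily of the classes of a colouring should satisfy
\begin{equation}\label{eq:constraint}
 t\le\gamma+h(\rho).
\end{equation}
In Section~\ref{sec:lower} we show that a colouring with rate above $\gamma-x_0$ violates (\ref{eq:constraint}), either as a whole or on its largest classes.

\subsubsection*{Planting and the upper bound}

In Section~\ref{sec:upper} we prove a converse. If prescribed class sizes satisfy (\ref{eq:constraint}) for every subfamily, with a little room, then whp almost all of the classes can be found in $G$.

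Take a random family $\pi$ of disjoint sets with these sizes, and delete all edges of $G$ inside them. If $\sigma$ is another family whose classes are independent in the new graph, then a class of $\sigma$ can contain an edge of $G$ only if it shares a pair of vertices with a class of $\pi$. It is therefore enough to find a $\sigma$ with few such classes. For this we need only the part of the second moment in which many classes of $\sigma$ share a pair with $\pi$. Each of these classes contributes a small factor. If it is close to a class of $\pi$, this follows from (\ref{eq:constraint}), and otherwise it follows from a crude count.

\section{Preliminaries and notation}

Logarithms without a base are natural, and $0^0=1$. We put
\[
 \lambda=\frac{\log\log n}{\log n},\qquad\text{so that}\qquad n^{\lambda}=\log n .
\]
In both halves of the proof $\epsilon=K\lambda$, where $K=K(p)$ is a large constant. The constants implied by $O(\cdot)$ depend only on $p$, and in particular not on $K$. We assume that $n$ is large in terms of $p$ and $K$.

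\subsection{Three estimates}

The following hold uniformly for real $t$ with $|t-\gamma|\le3$.
\begin{enumerate}[(A)]
\item We have $t=(1+O(\lambda))\,2\log_b n$ and $b^{t/2}=n^{1+O(\lambda)}$. The latter holds because $b^{\gamma/2}=n/(2\log_b n)$.
\item By (A),
\[
 \Big(\frac nt\Big)^{t}q^{t(t-1)/2}
 =\Big(\frac{2\log_b n}{t}\Big)^{t}\big(b^{t/2}\big)^{1+\gamma-t}
 =n^{1+\gamma-t+O(\lambda)} .
\]
\item If $\rho=jt/n\in(0,1]$, then by (\ref{eq:h}), (A) and the boundedness of $h$,
\[
 (1-\rho)^{-(1-\rho)n}=\big(b^{t/2}\big)^{jh(\rho)}=n^{j(h(\rho)+O(\lambda))}.
\]
\end{enumerate}

\subsection{The function $h$ and the value of $x_0$}

By (\ref{eq:h}), $h$ is continuous, $h(1)=0$, the function $yh(y)$ is concave, and
\begin{equation}\label{eq:slope}
 h(y)-h(y')\ge\frac{y'-y}{\log b}\qquad\text{for }0\le y\le y'\le1 .
\end{equation}
For $x\in[0,\Delta]$ and $y=\Delta-x$, the left-hand side of (\ref{eq:x0}) equals $\frac y2(1-\Delta-h(y))$. Hence
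\[
 y_0:=\Delta-x_0
\]
is the largest $y\in[0,\Delta]$ such that $y=0$ or $h(y)\ge1-\Delta$. By continuity,
\begin{equation}\label{eq:y0}
 h(y_0)\ge1-\Delta\ \text{ if }y_0>0,\qquad\qquad h(y_0)\le 1-\Delta\ \text{ if }y_0<\Delta .
\end{equation}
Note also that $\gamma-x_0=\lfloor\gamma\rfloor+y_0$.

\begin{proof}[Proof of Corollary~\ref{cor:main} from Theorem~\ref{thm:main}]
Let $\kappa=2/\log b$. The series in (\ref{eq:h}) gives $h(y)\ge\kappa(1-y)$. If $p\le1-1/e^2$, then $\kappa\ge1$, so $h(\Delta)\ge1-\Delta$ and $x_0=0$. Otherwise $\kappa<1$, and we put $y=\Delta-1+\kappa$. Either $y\le0$, or $h(y)\ge\kappa-y=1-\Delta$. In both cases $y_0\ge y$, that is, $x_0\le1-\kappa$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{lemma}\label{lem:first}
Let $j$ and $v$ be integers with $n/\log^2n\le j\le v\le n$. Put $t=v/j$ and $\rho=v/n$, and suppose that $|t-\gamma|\le3$. The probability that $G$ contains $j$ disjoint nonempty independent sets with $v$ vertices in total is at most $n^{j(\gamma+h(\rho)-t+O(\lambda))}$.
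\end{lemma}

\begin{proof}
There are at most $\binom nv j^v/j!$ unordered families of $j$ disjoint nonempty sets with $v$ vertices in total. By convexity, the sets in such a family contain at least $jt(t-1)/2$ pairs of vertices. Since $\binom nv\le\rho^{-v}(1-\rho)^{-(1-\rho)n}$ and $j/\rho=n/t$, the probability is at most
\[
 \frac1{j!}\,(1-\rho)^{-(1-\rho)n}\bigg(\Big(\frac nt\Big)^tq^{t(t-1)/2}\bigg)^{j}.
\]
Now apply (B), (C) and $j!\ge(j/e)^j=n^{j(1+O(\lambda))}$.
\end{proof}

Let $l=\lfloor n/(\gamma-x_0+2\epsilon)\rfloor$, and suppose that $\chi(G)\le l$. After splitting classes if necessary, $G$ has a colouring with exactly $l$ nonempty classes. We show that $G$ then contains a family which Lemma~\ref{lem:first} rules out.

\medskip\noindent\textbf{Case 1:} $x_0\le\epsilon$.
Take the whole colouring, so that $j=l$, $\rho=1$ and $t=n/l\ge\gamma+\epsilon$. Then $\gamma+h(\rho)-t\le-\epsilon$.

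\medskip\noindent\textbf{Case 2:} $x_0>\epsilon$.
Put $a=\lfloor\gamma\rfloor+1$, $y=y_0+\epsilon<\Delta$ and $j=\lfloor yl\rfloor$. Then $n/\log^2 n\le j\le l$ and
\[
 n\ge(a-1+y)l\ge(a-1)l+j .
\]
The $j$ largest classes contain at least $aj$ vertices. This is clear if they all have size at least $a$. If they do not, then the other $l-j$ classes have size at most $a-1$, which leaves at least $n-(a-1)(l-j)\ge aj$ vertices.

By removing vertices, we obtain $j$ disjoint nonempty independent sets with exactly $aj$ vertices in total. For this family $t=a=\gamma+1-\Delta$ and $\rho=aj/n=y+O(1/\log n)\ge y_0+\epsilon/2$. As $y_0<\Delta$, (\ref{eq:slope}) and (\ref{eq:y0}) give
\[
 \gamma+h(\rho)-t=h(\rho)-(1-\Delta)\le h(\rho)-h(y_0)\le-\frac{\epsilon}{2\log b}.
\]

In both cases the parameters $j$, $t$ and $\rho$ depend only on $n$, $p$ and $K$. If $K$ is large enough, Lemma~\ref{lem:first} gives $\Pb(\chi(G)\le l)\le n^{-j\lambda}=o(1)$. So whp $n/\chi(G)\le\gamma-x_0+2\epsilon$.\qed

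\section{Proof of the upper bound}\label{sec:upper}

Let $T$ be an integer with $|T-\gamma|\le2$, and let $t_1,\dots,t_k\in\{T-1,T\}$ satisfy
\begin{equation}\label{eq:room}
 t_1+\dots+t_k\le n-\frac{n}{\log^3n}.
\end{equation}
Let $\Omega$ be the set of sequences $\sigma=(S_1,\dots,S_k)$ of disjoint subsets of $[n]$ with $|S_i|=t_i$. We call the $S_i$ the \emph{classes} of $\sigma$. For $J\subseteq[k]$ and $v=\sum_{i\in J}t_i$, put
\[
 P_J=\frac{n!}{(n-v)!\prod_{i\in J}t_i!}\qquad\text{and}\qquad
 \mu_J=P_J\prod_{i\in J}q^{\binom{t_i}2}.
\]
Thus $P_J$ counts the sequences $(S_i)_{i\in J}$ of disjoint sets with $|S_i|=t_i$, and $\mu_J$ is the expected number of these in which every set is independent in $G$. Finally, let $D=n/\log^4n$.

\begin{proposition}\label{prop:main}
Suppose that $\mu_J\ge(n\log^4n)^{|J|}$ for every nonempty $J\subseteq[k]$. Then whp there is some $\sigma\in\Omega$ in which fewer than $D$ classes contain an edge of $G$.
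\end{proposition}

We prove this in Sections~\ref{sec:plant} and \ref{sec:trunc}, and choose the sizes $t_i$ in Section~\ref{sec:sizes}.

\subsection{Planting a colouring}\label{sec:plant}

For $\sigma\in\Omega$, let $F(\sigma)$ be the set of pairs of vertices that lie in a common class of $\sigma$. Its size $f=\sum_i\binom{t_i}2$ does not depend on $\sigma$. For $\pi,\sigma\in\Omega$, let $N(\pi,\sigma)$ be the number of classes of $\sigma$ that contain a pair from $F(\pi)$. Let $\mathcal B$ be the event that the conclusion of Proposition~\ref{prop:main} fails.

\begin{lemma}\label{lem:plant}
If $\pi$ and $\sigma$ are independent and uniformly distributed on $\Omega$, then
\[
 \Pb(\mathcal B)^2\le\E\Big[b^{|F(\pi)\cap F(\sigma)|}\,\one_{\{N(\pi,\sigma)\ge D\}}\Big].
\]
\end{lemma}

\begin{proof}
For a graph $H$ on $[n]$, let $Z(H)$ be the number of elements of $\Omega$ whose classes are all independent in $H$. Put $\mu=|\Omega|q^f$. Take $G$, $\pi$ and $\sigma$ independent, and obtain $G^*$ from $G$ by deleting all edges in $F(\pi)$. Note that $Z(G^*)\ge1$.

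Given $\pi$, the probability that $G^*=H$ is $q^{-f}\,\Pb(G=H)$ if the classes of $\pi$ are independent in $H$, and is $0$ otherwise. Averaging over $\pi$ gives $\Pb(G^*=H)=\Pb(G=H)Z(H)/\mu$. Hence $\E[\mu/Z(G^*)]=\Pb(Z(G)>0)\le1$, and by the Cauchy--Schwarz inequality,
\[
 \Pb(\mathcal B)^2\le\E\Big[\frac{\mu}{Z(G^*)}\Big]\,\E\Big[\one_{\mathcal B}\frac{Z(G^*)}{\mu}\Big]
 \le q^{-f}\,\Pb\big(\mathcal B\text{ holds and }F(\sigma)\cap E(G^*)=\emptyset\big).
\]
On the last event, at least $D$ classes of $\sigma$ contain an edge of $G$ but no edge of $G^*$, so $N(\pi,\sigma)\ge D$. Given $\pi$ and $\sigma$, the probability that $F(\sigma)\cap E(G^*)=\emptyset$ is $q^{f-|F(\pi)\cap F(\sigma)|}$. The lemma follows.
\end{proof}

\subsection{Bounding the truncated second moment}\label{sec:trunc}

Fix $\pi\in\Omega$. For $S\subseteq[n]$, let $d(S)$ be the number of pairs from $F(\pi)$ inside $S$. Call $S$ \emph{heavy} if it meets some class of $\pi$ in more than $2T/3$ vertices, and \emph{light} if $d(S)>0$ but $S$ is not heavy. Define
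\[
 w_{\mathrm H}(S)=b^{d(S)}\one_{\{S\text{ is heavy}\}}\qquad\text{and}\qquad
 w_{\mathrm L}(S)=b^{d(S)}\one_{\{S\text{ is light}\}}.
\]

\begin{lemma}\label{lem:one}
Let $t\in\{T-1,T\}$.
\begin{enumerate}[a)]
\item The sum of $w_{\mathrm H}(S)$ over all $t$-subsets $S$ of $[n]$ is at most $4n\,b^{\binom t2}$.
\item If $S$ is a uniformly random $t$-subset of a set $U\subseteq[n]$ with $|U|\ge n/\log^3n$, then $\E[w_{\mathrm L}(S)]\le n^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Suppose that $S$ meets a class $A$ of $\pi$ in $t-i>2T/3$ vertices. There are $k$ choices for $A$. Given $A$ and $i$, there are at most $n^i$ choices for $S\setminus A$, and at most $T^{i+1}$ for $A\setminus S$, whose size is $|A|-t+i\le i+1$. No pair between $S\cap A$ and $S\setminus A$ belongs to $F(\pi)$, so $d(S)\le\binom t2-2Ti/3$. The sum is therefore at most
\[
 kT\,b^{\binom t2}\sum_{i\ge0}\big(nTb^{-2T/3}\big)^i .
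\]
This is at most $4n\,b^{\binom t2}$, because $kT\le2n$ and, by (A), $nTb^{-2T/3}=n^{-1/3+O(\lambda)}\le1/2$.

b) Draw the vertices of $S$ one at a time, and call a draw a \emph{repeat} if it lies in the same class of $\pi$ as an earlier draw. Whatever the earlier draws were, the next one is a repeat with probability at most $T^2/(|U|-T)$. So the probability of exactly $r$ repeats is at most
\[
 \binom tr\Big(\frac{T^2}{|U|-T}\Big)^r\le n^{r(-1+O(\lambda))}.
\]
A class of $\pi$ that meets a light set $S$ in $s\ge1$ vertices accounts for $s-1$ repeats and for $\binom s2\le(s-1)T/3$ pairs. Hence if $S$ is light and has $r$ repeats, then $r\ge1$ and, by (A), $b^{d(S)}\le b^{rT/3}=n^{r(2/3+O(\lambda))}$. It follows that
\[
 \E[w_{\mathrm L}(S)]\le\sum_{r\ge1}n^{r(-1/3+O(\lambda))}\le n^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Keep $\pi$ fixed, and let $\sigma=(S_1,\dots,S_k)$ be uniform on $\Omega$. We have $|F(\pi)\cap F(\sigma)|=\sum_id(S_i)$, and $N(\pi,\sigma)$ is the number of $S_i$ that are light or heavy. Summing over the possible index sets $I$ of light classes and $J$ of heavy classes gives
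\begin{equation}\label{eq:expand}
 \E\Big[b^{|F(\pi)\cap F(\sigma)|}\,\one_{\{N(\pi,\sigma)\ge D\}}\Big]
 \le\sum_{\substack{I,J\subseteq[k]\text{ disjoint}\\|I|+|J|\ge D}}
 \E\bigg[\prod_{i\in I}w_{\mathrm L}(S_i)\prod_{i\in J}w_{\mathrm H}(S_i)\bigg].
\end{equation}

Conditionally on all the other classes, $S_i$ is a uniformly random $t_i$-subset of the vertices they leave uncovered. By (\ref{eq:room}) there are at least $n/\log^3n$ such vertices. So Lemma~\ref{lem:one}b) lets us remove the factors $w_{\mathrm L}(S_i)$ one after another, replacing each by $n^{-1/4}$.

The remaining sequence $(S_i)_{i\in J}$ is uniform on its $P_J$ possible values. We sum over these values, drop the requirement that the sets be disjoint, and apply Lemma~\ref{lem:one}a):
\[
 \E\bigg[\prod_{i\in J}w_{\mathrm H}(S_i)\bigg]
 \le\frac1{P_J}\prod_{i\in J}\Big(4n\,b^{\binom{t_i}2}\Big)
 =\frac{(4n)^{|J|}}{\mu_J}\le\Big(\frac{4}{\log^4n}\Big)^{|J|}.
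\]

Since $n^{-1/4}\le4/\log^4n$, every term of (\ref{eq:expand}) with $|I|+|J|=m$ is at most $(4/\log^4n)^m$. There are $2^m\binom km\le(2ek/D)^m$ such terms, and $k/D=O(\log^3n)$. The resulting bound does not depend on $\pi$, so Lemma~\ref{lem:plant} yields
\[
 \Pb(\mathcal B)^2\le\sum_{m\ge D}\Big(\frac{8ek}{D\log^4n}\Big)^m\le\sum_{m\ge D}2^{-m}=o(1).\qedhere
\]
\end{proof}

\subsection{Choosing the class sizes}\label{sec:sizes}

Put $\tau=\gamma-x_0-\epsilon$, and write $\tau=T-1+\theta$ with $T$ an integer and $0<\theta\le1$. Then $|T-\gamma|\le2$. Let
\[
 k=\Big\lfloor\frac{n-n/\log^3n}{\tau}\Big\rfloor ,
\]
and let $\lfloor\theta k\rfloor$ of the sizes $t_i$ be $T$ and the others $T-1$. Their sum is $\lfloor k\tau\rfloor$, so (\ref{eq:room}) holds. The next lemma says that these sizes satisfy (\ref{eq:constraint}) with room to spare.

\begin{lemma}\label{lem:sizes}
Let $\eta=\epsilon\min\{1,1/\log b\}$. For all $\rho\in(0,1]$,
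\[
 T-1+\min\{1,\theta/\rho\}+\eta\le\gamma+h(\rho).
\]
\end{lemma}

\begin{proof}
For $\rho\le\theta$ the left-hand side is constant and the right-hand side is decreasing. For $\theta\le\rho\le1$, multiplying by $\rho$ makes the left-hand side affine and the right-hand side concave. So it suffices to check $\rho=1$ and $\rho=\theta$.

At $\rho=1$ the claim is $\tau+\eta\le\gamma$, which is clear. At $\rho=\theta$ it is $\gamma-T+h(\theta)\ge\eta$. Recall that $\tau=\lfloor\gamma\rfloor+y_0-\epsilon$. If $y_0>\epsilon$, then $T=\lfloor\gamma\rfloor+1$ and $\theta=y_0-\epsilon$, so by (\ref{eq:slope}) and (\ref{eq:y0}),
\[
 \gamma-T+h(\theta)\ge\Delta-1+h(y_0)+\frac{\epsilon}{\log b}\ge\eta .
\]
If $y_0\le\epsilon$, then $T=\lfloor\gamma\rfloor$ and $\theta=1-(\epsilon-y_0)$, so by (\ref{eq:slope}) and $h(1)=0$,
\[
 \gamma-T+h(\theta)\ge\Delta+\frac{\epsilon-y_0}{\log b}\ge y_0+\frac{\epsilon-y_0}{\log b}\ge\eta .\qedhere
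\]
\end{proof}

We now verify the hypothesis of Proposition~\ref{prop:main}. Let $J\subseteq[k]$ have size $j\ge1$, and put $v=\sum_{i\in J}t_i$, $t=v/j$ and $\rho=v/n$. We use the standard bounds $t_i!\le et_i(t_i/e)^{t_i}$ and
\[
 \frac{n!}{(n-v)!}\ge\exp\Big(\int_{n-v}^n\log x\,\mathrm dx\Big)=\Big(\frac ne\Big)^v(1-\rho)^{-(1-\rho)n}.
\]
Together with (B) and (C), they give
\begin{equation}\label{eq:muJ}
 \mu_J\ge(1-\rho)^{-(1-\rho)n}\prod_{i\in J}\frac1{et_i}\Big(\frac n{t_i}\Big)^{t_i}q^{\binom{t_i}2}
 =n^{j(1+\gamma+h(\rho)-t+O(\lambda))}.
\end{equation}
At most $\min\{j,\theta k\}$ of the sizes indexed by $J$ equal $T$. Moreover $k/j\le n/(\tau j)=t/(\tau\rho)\le(1+1/\tau)/\rho$. So by Lemma~\ref{lem:sizes},
\[
 t\le T-1+\min\{1,\theta k/j\}\le T-1+\min\{1,\theta/\rho\}+\frac1\tau\le\gamma+h(\rho)-\eta+\frac1\tau .
\]
As $1/\tau=O(\lambda)$, (\ref{eq:muJ}) becomes $\mu_J\ge n^{j(1+\eta+O(\lambda))}$. If $K$ is large enough, this is at least $n^{j(1+4\lambda)}=(n\log^4n)^j$, as required.

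By Proposition~\ref{prop:main}, whp there is some $\sigma\in\Omega$ in which fewer than $D$ classes contain an edge. Use one colour for each independent class of $\sigma$, and a separate colour for every other vertex. The number of these other vertices is at most $n-\lfloor k\tau\rfloor+TD=O(n/\log^3n)$. Hence whp
\[
 \chi(G)\le\frac n\tau+O\Big(\frac n{\log^3n}\Big)\le\frac{n}{\gamma-x_0-2\epsilon}.
\]
Together with Section~\ref{sec:lower}, this proves Theorem~\ref{thm:main}.\qed

\section{Outlook}

The error term in Theorem~\ref{thm:main} locates $\chi(G)$ to within $O(n\log\log n/\log^3n)$. Heckel \cite{Hec} points out that for $p\le1-1/e^2$ no argument based on classes of nearly equal size can do better, because the first moment thresholds for such colourings and for general colourings are that far apart.

The finer results of \cite{HP,Pet} use more class sizes and have error terms that our estimates do not reach. Lemma~\ref{lem:plant}, however, holds for arbitrary class sizes and any value of $D$. It would be interesting to know whether a sharper form of Lemma~\ref{lem:one} leads to short proofs of those results as well.

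\end{document}
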